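\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm}
\usepackage[fleqn]{amsmath}
\usepackage[a4paper,top=33mm,bottom=31mm,left=23mm,right=23mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}

\title{Asymptotically Sharp Bounds for Higher Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $h\geq 2$. We show that the largest value of $|A+hB|$, over finite sets in a commutative group with $|A|=m$ and $|A+B|\leq\alpha m$, is asymptotic to $\frac{(h-1)^{h-1}}{h^h\,h!}\alpha^h m^{2-1/h}$ as $\alpha$ and $m$ tend to infinity. The best previous upper bound, due to Petridis, has a constant of order $h^{-2}$. The main step is to improve Pl\"unnecke's bound $|hB|\leq\alpha^h m$ by a factor asymptotic to $h!$, which is best possible.
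\end{abstract}

\section{Introduction}
\label{Introduction}

Let $A$ and $B$ be finite non-empty sets in a commutative group. We write $A+B$ for the set of sums $a+b$ with $a\in A$ and $b\in B$, and $hB$ for the set of sums of $h$ elements of $B$, repetitions allowed. Suppose that $|A|=m$ and $|A+B|\leq\alpha m$. This paper is about how large $hB$ and $A+hB$ can then be. Throughout $h\geq2$ is an integer and logarithms are natural.

For $hB$ the standard estimate comes from the work of Pl\"unnecke \cite{Plunnecke} and Ruzsa \cite{RuzsaBook}:
\begin{equation}\label{classical}
|hB|\leq\alpha^h m.
\end{equation}
The set $A+hB$ can be much larger, because a small part of $A$ may grow very quickly. Ruzsa's method \cite{RuzsaCard,RuzsaBook} gives $|A+hB|\leq\alpha^hm^{2-1/h}$, as does an inequality of Balister and Bollob\'as \cite{BB} combined with \eqref{classical}. Neither exponent can be lowered, so what remains is to find the constant.

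Petridis \cite[Theorem 1.3]{Petridis} proved that, as $m\to\infty$,
\begin{equation}\label{previous}
|A+hB|\leq(1+o(1))\,\frac{e}{2h^2}\,\alpha^hm^{2-1/h}.
\end{equation}
His examples for large $\alpha$ only reach the constant $h^{-1}(h+1)^{-h}$. Murphy, Palsson and Petridis \cite{MPP} later found the sharp constant for $A+B_1+\dots+B_h$ with different summands. They suggested that \eqref{previous} does not have the right dependence on $h$, and raised the problem of closing the gap. We know of no improvement on \eqref{previous} since then.

We close the gap. The correct constant is
\[
C_h=\frac{(h-1)^{h-1}}{h^h\,h!},
\]
which is about $1/(e\,h\cdot h!)$ for large $h$. The lower bound comes from a variant of the constructions in \cite{RuzsaCard,Petridis}.

\begin{example}\label{Example A+hB}
Fix $h\geq2$. For all sufficiently large real $\alpha$ and integer $m$ there are sets $A$ and $B$ in a commutative group with $|A|=m$, $|A+B|\leq\alpha m$ and
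\[
|A+hB|\geq(1+o(1))\,C_h\,\alpha^hm^{2-1/h}.
\]
The $o(1)$ term tends to zero as $\min\{\alpha,m\}\to\infty$.
\end{example}

Our main result is the matching upper bound. Here and below
\[
c_h=\frac{1}{2^{h+1}+h-1}.
\]

\begin{theorem}\label{Main}
Let $h\geq2$. Any finite non-empty sets $A$ and $B$ in a commutative group with $|A|=m$ and $|A+B|\leq\alpha m$ satisfy
\begin{equation}\label{main bound}
|A+hB|\leq\left(C_h+(h+2)!\,\alpha^{-c_h}+(h+1)\,m^{-1/(3h)}\right)\alpha^hm^{2-1/h}.
\end{equation}
Consequently, for fixed $h$, the maximum of $|A+hB|$ is $(1+o(1))\,C_h\,\alpha^hm^{2-1/h}$ as $\min\{\alpha,m\}\to\infty$.
\end{theorem}

No relation between $\alpha$ and $m$ is assumed. The result is new already for $h=2$, where the constant $e/8$ in \eqref{previous} becomes $1/8$. We deduce it from an improvement of \eqref{classical}.

\begin{theorem}\label{hB}
Under the hypotheses of Theorem~\ref{Main},
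\[
|hB|\leq\left(\frac1{h!}+(h+2)!\,\alpha^{-c_h}\right)\alpha^hm.
\]
\end{theorem}

The constant $1/h!$ is optimal, as one sees by taking $A=\{0\}$ and letting $B$ be a basis of a free commutative group. The case $A=B$ of the theorem confirms the suggestion, made in the introduction of \cite{Petridis}, that Pl\"unnecke's bound on $|hA|$ has the wrong dependence on $h$ for large $\alpha$. The constant is optimal in that case too once $h\geq3$.

\begin{example}\label{Example hA}
Fix $h\geq3$. For all sufficiently large $\alpha$ there are arbitrarily large finite sets $A$ with $|A+A|\leq\alpha|A|$ and $|hA|\geq(1+o(1))\,\alpha^h|A|/h!$, where the $o(1)$ term tends to zero as $\alpha\to\infty$.
\end{example}

Some restriction on $\alpha$ is needed to gain more than a constant factor over \eqref{previous}: an example in \cite{Petridis} with $\alpha=h/(h-1)$ attains the constant $(h-1)!\,C_h$, which is of order $h^{-2}$. On the other hand, Corollary~\ref{fixed alpha} shows that for every fixed $\alpha>1$ the constant decays faster than any power of $h$.

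Several other refinements of Pl\"unnecke's inequality are known. Staps \cite{Staps} studied when it is strict. Eliahou and Mazumdar \cite{EM} used Macaulay's theorem to sharpen the comparison between $|hA|$ and $|iA|$ for $i<h$, and Hegde \cite{Hegde} proved related inverse and stability theorems. Han and Zhong \cite{HZ} studied $|hA|$ for a fixed doubling constant and large $h$. Closest to our method is the entropy proof of the Pl\"unnecke--Ruzsa inequalities by Nair, Namayandeh and Zhu \cite{NNZ}, which gives \eqref{classical} with the usual constant $1$.

Section~\ref{Plunnecke section} recalls the form of Pl\"unnecke's inequality that we need, and Section~\ref{Outline} explains where the proof of \eqref{previous} loses. The two new ingredients are in Sections~\ref{Independent} and~\ref{Dependent}. Theorems~\ref{Main} and~\ref{hB} are proved in Section~\ref{Upper} and the examples are built in Section~\ref{Examples}. Section~\ref{Further} deals with bounded $\alpha$.

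\section{Pl\"unnecke's Inequality}
\label{Plunnecke section}

The only result about sumsets that our upper bounds quote is the following form of Pl\"unnecke's inequality, due to Petridis. See \cite[Theorem 2.3 and Section 8]{Petridis}, or \cite{PetridisNew} for a short proof.

\begin{theorem}[Pl\"unnecke, Petridis]\label{Plunnecke}
Let $A$ and $B$ be finite non-empty sets in a commutative group. Let $K$ be the minimum of $|Z+B|/|Z|$ over non-empty $Z\subseteq A$, and let $X\subseteq A$ attain it. Then $|X+jB|\leq K^j|X|$ for every positive integer $j$.
\end{theorem}

The number $K$ is the \emph{magnification ratio} of $A$ and $B$. If $|A|=m$ and $|A+B|\leq\alpha m$, then $1\leq K\leq\alpha$ and
\begin{equation}\label{hB by K}
|hB|\leq|X+hB|\leq K^h|X|\leq K^hm.
\end{equation}
We also need a crude version of Ruzsa's inequality for a large subset \cite{RuzsaCard,RuzsaBook}.

\begin{lemma}\label{Large subset}
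Suppose that $|A|=m$, $|A+B|\leq\alpha m$ and $\Lambda\geq1$. There is a possibly empty set $A_1\subseteq A$ with $|A\setminus A_1|\leq m/\Lambda$ and $|A_1+hB|\leq(\Lambda\alpha)^hm$.
\end{lemma}

\begin{proof}
Let $A_1\subseteq A$ be maximal subject to $|A_1+hB|\leq(\Lambda\alpha)^h|A_1|$, and put $A_2=A\setminus A_1$. If $|A_2|>m/\Lambda$, then $|A_2+B|\leq\Lambda\alpha|A_2|$. Theorem~\ref{Plunnecke} then gives a non-empty $X\subseteq A_2$ with $|X+hB|\leq(\Lambda\alpha)^h|X|$, and $A_1\cup X$ contradicts maximality.
\end{proof}

\section{Petridis's Upper Bound}
\label{Outline}

This section is informal, and the proofs do not depend on it. Petridis splits $A$ into a slowly growing part, whose contribution is negligible, and a small remainder, which he treats by counting multisets. Up to lower order terms his argument gives
\[
|A+hB|\leq(\alpha-K)\,m\,\frac{|hB|^{1-1/h}}{(h!)^{1/h}}.
\]
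He then applies \eqref{hB by K} and maximises over $K$. It turns out that \eqref{hB by K} is the only wasteful step. If it is improved by a factor of $h!$, then the same calculation gives $C_h$.

The improvement cannot come from a better bound on $|X+hB|$. For $X=\{1,\dots,a\}^N$ and $B=\{0,1\}^N$ we have $|X+jB|=(1+j/a)^N|X|$. If $N=\lfloor a\log\alpha\rfloor$ and $a\to\infty$, then the ratio $(1+j/a)^N$ tends to $\alpha^j$, so nothing can be gained however large $\alpha$ is. In this example, though, $hB$ is a tiny part of $X+hB$. We must use the assumption that $hB$ itself is large.

Choose one representation of each element of $hB$, and let $\mu$ be the distribution of a random summand of a random element. The elements of $hB$ that have a summand in a translate $X+w$ all lie in $w+X+(h-1)B$. So if $|hB|$ is comparable to $K^h|X|$, then every translate of $X$ has $\mu$-measure $O(1/K)$.

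To see why this helps, take $x\in X$ and independent $b_1,\dots,b_h$ with distribution $\mu$, and put $z=x+b_1+\dots+b_h$. The set of $v\in B$ with $z-v\in X+(h-1)B$ contains each of the $h$ sets $B\cap(x+b_i-X)$, and each of these typically has measure at least about $1/K$. If $v$ lies in the first two, then $b_2\in X+v-x$. For $v$ chosen without looking at $b_2$ this is unlikely. The $h$ sets are therefore almost disjoint, and $z$ is reached from the previous sumset $h$ times as often as Pl\"unnecke's bound assumes. Gaining a factor of $j$ at the $j$th step for every $j$ produces $h!$.

Section~\ref{Independent} makes this precise, using weights on $X$ and entropy. The summands of a uniformly random element of $hB$ need not be independent, and Section~\ref{Dependent} shows that the same property of $\mu$ lets us replace them by independent ones.

\section{Independent Summands}
\label{Independent}

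Functions and measures on a subset of the group are extended by zero. We write $f*\mu(y)=\sum_bf(y-b)\mu(b)$, and $\mu^{*j}$ for the $j$-fold convolution of $\mu$. A probability measure $\mu$ is \emph{$\sigma$-spread with respect to $X$} if
\[
\mu(X+w)\leq\sigma\quad\text{for every element $w$ of the group.}
\]
It is then $\sigma$-spread with respect to every subset of $X$. The aim of this section is to bound the number of popular sums formed with such a measure.

\begin{proposition}\label{Popular}
Let $X$ and $B$ be finite non-empty sets with $|X|=n$ and $|X+B|\leq Kn$. Let $\mu$ be a probability measure on $B$ that is $\sigma$-spread with respect to $X$, and let $0<\eta<1$. There is a set $Z\subseteq X$ with $|Z|\geq\eta n$ such that for every $\rho>0$
\[
\left|\{z:1_Z*\mu^{*h}(z)\geq\rho\}\right|\leq\frac{K^hn}{(1-\eta)^{h-1}\,h!}+\frac{h^2\sigma n}{\rho}.
\]
\end{proposition}

We first choose weights on $X$ so that no element is responsible for much more than $K$ elements of $X+B$. This is a regularised form of matrix scaling \cite{Sinkhorn}, proved by the usual variational argument.

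\begin{lemma}\label{Weights}
Let $X,B,\mu,\eta$ be as in Proposition~\ref{Popular} and let $\tau>0$. There is a function $f:X\to(0,1]$, equal to $1$ on at least $\eta n$ points, with the following property. If $g=f*\mu$ and
\[
d(x)=\sum_{b\in B}\frac{f(x)\mu(b)}{\tau+g(x+b)},
\]
then $\sum_{x\in X}d(x)^h\leq K^hn/(1-\eta)^{h-1}$.
\end{lemma}

\begin{proof}
Put $\lambda=K/(1-\eta)$ and consider on $(0,1]^X$ the function
\[
\Phi(f)=\sum_{y\in X+B}\log\bigl(\tau+f*\mu(y)\bigr)-\lambda\sum_{x\in X}\log f(x).
\]
The first sum is bounded, so $\Phi(f)\to\infty$ as $\min f\to0$. Hence $\Phi$ attains its minimum at some $f$. We have
\[
f(x)\,\frac{\partial\Phi}{\partial f(x)}=d(x)-\lambda.
\]
It follows that $d(x)\leq\lambda$ for all $x\in X$, with equality whenever $f(x)<1$. Moreover
\[
\sum_{x\in X}d(x)=\sum_{y\in X+B}\frac{g(y)}{\tau+g(y)}\leq Kn.
\]
So $f(x)<1$ for at most $Kn/\lambda=(1-\eta)n$ points, and $\sum_xd(x)^h\leq\lambda^{h-1}Kn$.
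\end{proof}

The factor $h!$ comes from the next lemma, in which $\Ent$ denotes Shannon entropy. Han's inequality \cite{Han} says that the left side of \eqref{entropy} is non-negative. We gain over this by mixing distributions with almost disjoint supports. Mixtures of this kind were used for Tur\'an problems by Chao and Yu \cite{CY}.

\begin{lemma}\label{Entropy}
Let $U=(U_1,\dots,U_h)$ be a random tuple that takes finitely many values and whose distribution is invariant under permutations of the coordinates. For a value $u$ of $U$ let $p_i(\cdot\mid u)$ be the distribution of $U_i$ conditional on $U_j=u_j$ for all $j\neq i$. Let $\theta$ be the probability that $p_2(V\mid U)>0$ when $V$ is drawn from $p_1(\cdot\mid U)$. Then
\begin{equation}\label{entropy}
\Ent(U)-h\,\Ent(U_1\mid U_2,\dots,U_h)\geq\log h!-\binom h2\theta.
\end{equation}
\end{lemma}

\begin{proof}
Put $H_0=\Ent(U_1\mid U_2,\dots,U_h)$. Fix $1\leq k\leq h$ and let $W=(U_{k+1},\dots,U_h)$. Let $I$ be uniform on $\{1,\dots,k\}$ and independent of $U$. Given $U$ and $I$, draw $V$ from $p_I(\cdot\mid U)$.

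Conditional on $I=i$, replacing $U_i$ by $V$ does not change the distribution of $U$. By symmetry $(V,W)$ is therefore distributed like $(U_k,W)$, and so
\[
\Ent(U_k\mid W)=\Ent(V\mid W)\geq\Ent(V\mid U).
\]
Symmetry also gives $\Ent(V\mid U,I)=H_0$. Expanding $\Ent(V,I\mid U)$ by the chain rule in both orders we get
\[
\Ent(V\mid U)+\Ent(I\mid U,V)=\log k+H_0.
\]
The set $J=\{i\leq k:p_i(V\mid U)>0\}$ is determined by $(U,V)$ and contains $I$. Given $I$, each of the other $k-1$ indices belongs to $J$ with probability $\theta$. Thus
\[
\Ent(I\mid U,V)\leq\E\log|J|\leq\E(|J|-1)=(k-1)\theta.
\]
Together these give $\Ent(U_k\mid U_{k+1},\dots,U_h)\geq H_0+\log k-(k-1)\theta$. Summing over $k$ and using the chain rule proves \eqref{entropy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Popular}]
Take $f$, $g$ and $d$ from Lemma~\ref{Weights} with $\tau=\sigma/K$. Let $Z=\{x\in X:f(x)=1\}$ and $F=f*\mu^{*h}$, so that $|Z|\geq\eta n$ and $F\geq1_Z*\mu^{*h}$.

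For an element $z$ and a tuple $u\in B^h$ we abbreviate $z-u_1-\dots-u_h$ to $x$. Define
\[
N(z)=\sum_{u\in B^h}\ \prod_{i=1}^h\frac{f(x)\mu(u_i)}{\tau+g(x+u_i)}.
\]
Changing variables from $(z,u)$ to $(x,u)$ gives
\begin{equation}\label{sum N}
\sum_zN(z)=\sum_{x\in X}d(x)^h\leq\frac{K^hn}{(1-\eta)^{h-1}}.
\end{equation}
We will show that $N(z)$ is at least about $h!$ for most popular $z$.

Fix $z$ with $F(z)>0$ and let $U$ have the distribution
\[
P_z(u)=\frac{f(x)\mu(u_1)\cdots\mu(u_h)}{F(z)},
\]
which is invariant under permutations. Write $\E_z$ for the expectation, and $\theta(z)$ for the quantity $\theta$ in Lemma~\ref{Entropy}. Replacing $u_i$ by $v$ changes $x$ to $x+u_i-v$, so
\begin{equation}\label{conditional}
p_i(v\mid u)=\frac{f(x+u_i-v)\mu(v)}{g(x+u_i)}.
\end{equation}
Taking $v=u_i$ in \eqref{conditional} we can write
\[
N(z)=\E_z\left[\frac1{P_z(U)}\prod_{i=1}^hp_i(U_i\mid U)\left(1+\frac{\tau}{g(x+U_i)}\right)^{-1}\right].
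\]
Jensen's inequality, the bound $\log(1+t)\leq t$ and Lemma~\ref{Entropy} now give
\[
\log N(z)\geq\Ent(U)-h\,\Ent(U_1\mid U_2,\dots,U_h)-h\tau\,\E_z\frac1{g(x+U_1)}\geq\log h!-\varepsilon(z),
\]
where
\[
\varepsilon(z)=\binom h2\theta(z)+h\tau\,\E_z\frac1{g(x+U_1)}\geq0.
\]
Since $e^{-t}\geq1-t$, we conclude that
\begin{equation}\label{pointwise}
1\leq\frac{N(z)}{h!}+\varepsilon(z).
\end{equation}

Next we bound $\sum_zF(z)\varepsilon(z)$. The weight $F(z)P_z(u)$ equals $f(x)\mu(u_1)\cdots\mu(u_h)$, so in the variables $(x,u)$ it is a product. In the next two displays we sum only over terms of positive weight. First,
\[
\sum_zF(z)\,\E_z\frac1{g(x+U_1)}=\sum_{x,u_1}\frac{f(x)\mu(u_1)}{g(x+u_1)}=|\{y:g(y)>0\}|\leq Kn.
\]
Second, \eqref{conditional} shows that $p_1(v\mid u)$ is a function of $x$, $u_1$ and $v$ alone, and that $p_2(v\mid u)>0$ forces $u_2\in X+v-x$. Summing over $u_2,\dots,u_h$ first, we get
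\[
\sum_zF(z)\theta(z)\leq\sum_{x,u_1}f(x)\mu(u_1)\sum_v\frac{f(x+u_1-v)\mu(v)}{g(x+u_1)}\,\mu(X+v-x)\leq\sigma\sum_xf(x)\leq\sigma n.
\]
Hence
\begin{equation}\label{sum error}
\sum_zF(z)\varepsilon(z)\leq\binom h2\sigma n+h\tau Kn\leq h^2\sigma n.
\end{equation}

Finally we sum \eqref{pointwise} over all $z$ with $F(z)\geq\rho$. For these $z$ we have $\varepsilon(z)\leq F(z)\varepsilon(z)/\rho$, so the proposition follows from \eqref{sum N} and \eqref{sum error}.
\end{proof}

\section{Dependent Summands}
\label{Dependent}

We now show that if $\mu$ is well spread, then a sum of elements with distribution $\mu$ is usually popular in the sense of Proposition~\ref{Popular}, however the summands depend on one another.

\begin{proposition}\label{Decoupling}
Let $Z$ and $B$ be finite non-empty sets with $|Z+B|\leq L|Z|$. Let $\mu$ be a probability measure on $B$ that is $\sigma$-spread with respect to $Z$, and let $M\geq\max\{1,L\sigma\}$. Let $\mathbf b=(b_1,\dots,b_h)$ be any random tuple in which each $b_i$ has distribution $\mu$, and let $x$ be uniform on $Z$ and independent of $\mathbf b$. Put
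\[
\phi_j=L^j\,1_Z*\mu^{*j}\qquad\text{and}\qquad s_j=b_1+\dots+b_j.
\]
Then for $1\leq j\leq h$
\[
\E\,\phi_j(x+s_j)^{-1/(2^j-1)}\leq M.
\]
\end{proposition}

\begin{proof}
Note that $\phi_j(y+s_j)>0$ for every $y\in Z$ and every value of $\mathbf b$ of positive probability. Put $r=\phi_1(x+b_j)$. The distribution of $x+b_j$ is $\phi_1/(L|Z|)$ and is supported on $Z+B$, so
\begin{equation}\label{first moment}
\E\,r^{-1}\leq\frac{|Z+B|}{L|Z|}\leq1.
\end{equation}
This proves the case $j=1$, and we continue by induction. Let $j\geq2$, $p=1/(2^j-1)$ and $q=1/(2^{j-1}-1)$.

Given $x$ and $\mathbf b$, choose $x'\in Z$ with probability $L\mu(x+b_j-x')/r$. These probabilities sum to one by the definition of $r$. Put $\psi=\phi_{j-1}(x'+s_{j-1})$. Since $\phi_j=L\,\phi_{j-1}*\mu$,
\[
\phi_j(x+s_j)\geq L\sum_{y\in Z}\mu(x+b_j-y)\,\phi_{j-1}(y+s_{j-1})=r\,\E[\psi\mid x,\mathbf b].
\]
The function $t\mapsto t^{-p}$ is decreasing and convex, so
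\begin{equation}\label{convexity}
\E\,\phi_j(x+s_j)^{-p}\leq\E\,(r\psi)^{-p}.
\end{equation}

The spread condition prevents $x'$ from concentrating on a small part of $Z$. Indeed, averaging over $x$ and $x'$ first,
\begin{align}
\E\,r\psi^{-q}&=\E\left[\frac{L}{|Z|}\sum_{y\in Z}\mu(Z+b_j-y)\,\phi_{j-1}(y+s_{j-1})^{-q}\right]\nonumber\\
&\leq L\sigma\,\E\,\phi_{j-1}(x+s_{j-1})^{-q}\leq M^2,\label{second moment}
\end{align}
where the last step uses the induction hypothesis. As $q(1-p)/2=p$, we have
\[
(r\psi)^{-p}=\left(r^{-1}\right)^{(1+p)/2}\left(r\psi^{-q}\right)^{(1-p)/2}.
\]
By H\"older's inequality, \eqref{first moment} and \eqref{second moment}, the right side of \eqref{convexity} is at most $M^{1-p}\leq M$.
\end{proof}

\section{Upper Bounds}
\label{Upper}

We begin with the bound on $|hB|$.

\begin{proof}[Proof of Theorem~\ref{hB}]
Take $X$ and $K$ from Theorem~\ref{Plunnecke}, and put $n=|X|$ and $\eta=K^{-c_h}$. Since $K\leq\alpha$, $n\leq m$ and $c_h<h$, it is enough to prove
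\begin{equation}\label{goal}
|hB|\leq\left(\frac1{h!}+(h+2)!\,\eta\right)K^hn.
\end{equation}
By \eqref{hB by K} we may assume that $\eta<1/(h+2)!$. We may also assume that $|hB|\geq K^hn/h!$.

Fix a representation of each element of $hB$ as a sum of $h$ elements of $B$. Choose $s\in hB$ uniformly at random, and let $(b_1,\dots,b_h)$ be the summands in its representation, listed in a uniformly random order. The $b_i$ have a common distribution $\mu$. If $b_1\in X+w$, then $s\in w+X+(h-1)B$. By Theorem~\ref{Plunnecke}
\[
\mu(X+w)\leq\frac{|X+(h-1)B|}{|hB|}\leq\frac{K^{h-1}n}{|hB|}\leq\frac{h!}{K}.
\]
So $\mu$ is $\sigma$-spread with respect to $X$, with $\sigma=h!/K$.

Let $Z\subseteq X$ be the set given by Proposition~\ref{Popular}. Then $|Z+B|\leq Kn\leq(K/\eta)|Z|$, so Proposition~\ref{Decoupling} applies with $L=K/\eta$ and $M=h!/\eta$. By Markov's inequality, for $x$ uniform on $Z$ and independent of $s$,
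\[
\mathbb P\left(\phi_h(x+s)<\eta^{2(2^h-1)}\right)\leq\eta^2M=h!\,\eta.
\]
Hence there is some $x\in Z$ for which at least $(1-h!\,\eta)|hB|$ elements $s\in hB$ satisfy $1_Z*\mu^{*h}(x+s)\geq\rho$, where
\[
\rho=\eta^{2(2^h-1)}L^{-h}=\eta^{1/c_h-1}K^{-h}=\frac1{\eta K^{h+1}}.
\]
The sums $x+s$ are distinct, so Proposition~\ref{Popular} gives
\[
(1-h!\,\eta)\,|hB|\leq\left(\frac1{(1-\eta)^{h-1}\,h!}+h^2\,h!\,\eta\right)K^hn.
\]
As $(h-1)\eta\leq1/2$, we have $(1-\eta)^{-(h-1)}\leq1+2(h-1)\eta\leq1+h!\,\eta$. Using also $|hB|\leq K^hn$ we obtain
\[
|hB|\leq\left(\frac1{h!}+\bigl(1+(h^2+1)\,h!\bigr)\eta\right)K^hn,
\]
which implies \eqref{goal}.
\end{proof}

The passage from $hB$ to $A+hB$ follows Ruzsa and Petridis. The next lemma is a variant of \cite[Proposition 4.2]{Petridis}, and its second inequality is a case of the result of Balister and Bollob\'as \cite{BB}. We include the short proof.

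\begin{lemma}\label{Counting}
For finite non-empty sets $A$ and $B$ and any $A_1\subseteq A$,
\[
|(A+hB)\setminus(A_1+hB)|\leq\frac{|hB|^{1-1/h}}{(h!)^{1/h}}\Bigl(|A+B|-|A_1+B|+(h-1)|A\setminus A_1|\Bigr).
\]
In addition $|A+hB|\leq|A+B|\,|hB|^{1-1/h}$.
\end{lemma}

\begin{proof}
List the elements of $A\setminus A_1$ as $a_1,\dots,a_k$. Let $S_i=A_1\cup\{a_1,\dots,a_{i-1}\}$ and
\[
B_i=\{b\in B:a_i+b\notin S_i+B\},\qquad r_i=|B_i|.
\]
Then $\sum_ir_i=|A+B|-|A_1+B|$. If one of $b_1,\dots,b_h\in B$ lies outside $B_i$, then $a_i+b_1+\dots+b_h\in S_i+hB$. Therefore $(a_i+hB)\setminus(S_i+hB)\subseteq a_i+hB_i$, and
\[
|(A+hB)\setminus(A_1+hB)|\leq\sum_{i=1}^k|hB_i|\leq|hB|^{1-1/h}\sum_{i=1}^k|hB_i|^{1/h}.
\]
The first claim follows from $|hB_i|\leq\binom{r_i+h-1}{h}\leq(r_i+h-1)^h/h!$. The second follows from $|hB_i|\leq r_i^h$ on taking $A_1=\emptyset$.
\end{proof}

\begin{proposition}\label{Reduction}
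Suppose that $|A|=m$ and $|A+B|\leq\alpha m$, and let $K$ be the magnification ratio of $A$ and $B$. Then
\[
|A+hB|\leq(\alpha-K)\,m\,\frac{|hB|^{1-1/h}}{(h!)^{1/h}}+(h+1)\,\alpha^hm^{2-4/(3h)}.
\]
\end{proposition}

\begin{proof}
Take $A_1$ from Lemma~\ref{Large subset} with $\Lambda=m^{1/(3h)}$. As $h\geq2$,
\[
|A_1+hB|\leq\alpha^hm^{4/3}\leq\alpha^hm^{2-4/(3h)}.
\]
The definition of $K$ gives $|A_1+B|\geq K|A_1|$. The bracket in Lemma~\ref{Counting} is therefore at most
\[
(\alpha-K)m+(K+h-1)|A\setminus A_1|\leq(\alpha-K)m+h\alpha m^{1-1/(3h)}.
\]
By \eqref{hB by K} we have $|hB|^{1-1/h}\leq\alpha^{h-1}m^{1-1/h}$, so the last term contributes at most $h\alpha^hm^{2-4/(3h)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $X$ attain the magnification ratio $K$. Theorem~\ref{hB}, applied to $X$ and $B$, gives
\[
|hB|\leq\frac{K^hm}{h!}\left(1+h!\,(h+2)!\,K^{-c_h}\right).
\]
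The bracket is at least one, so
\[
\frac{|hB|^{1-1/h}}{(h!)^{1/h}}\leq\left(\frac{K^{h-1}}{h!}+(h+2)!\,K^{h-1-c_h}\right)m^{1-1/h}.
\]
We insert this in Proposition~\ref{Reduction}. For $0\leq K\leq\alpha$ the product $(\alpha-K)K^{h-1}$ is largest at $K=(1-1/h)\alpha$, where it equals $h!\,C_h\,\alpha^h$. Also $(\alpha-K)K^{h-1-c_h}\leq\alpha^{h-c_h}$. This proves \eqref{main bound}. The asymptotic formula follows from \eqref{main bound} and Example~\ref{Example A+hB}, which is constructed in the next section.
\end{proof}

\section{Examples}
\label{Examples}

In the examples of \cite{RuzsaCard,Petridis} the set $B$ is a union of $h$ coordinate axes, and $A$ is a grid together with a few independent points. We keep this pattern, but replace the axes by many lines in general position, each lying in its own coset.

Let $q$ be a prime and let $l$ and $k$ be positive integers. We work in $\Gamma\oplus\mathbb Z^l\oplus\mathbb Z^k$, where $\Gamma=\mathbb F_q^h$. Let $e_1,\dots,e_l$ and $e_1',\dots,e_k'$ be the standard bases of the last two summands. Let $\ell_i\subseteq\Gamma$ be the line spanned by $(1,i,\dots,i^{h-1})$ and put
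\[
B=\bigcup_{i=1}^l(e_i+\ell_i).
\]
Then $|B|=lq$ and $|\Gamma+B|=lq^h$. If $i_1,\dots,i_h$ are distinct modulo $q$, then $\ell_{i_1}+\dots+\ell_{i_h}=\Gamma$ by the Vandermonde determinant. In that case $hB$ contains the coset $e_{i_1}+\dots+e_{i_h}+\Gamma$, and different sets of indices give different cosets. Each residue class contains at most $\lceil l/q\rceil$ indices. So, as $\min\{l,q\}\to\infty$,
\begin{equation}\label{hB example}
|hB|\geq\frac{\bigl(l-(h-1)\lceil l/q\rceil\bigr)^h}{h!}\,q^h=(1+o(1))\,\frac{l^hq^h}{h!}.
\end{equation}

For Example~\ref{Example A+hB} let $q$ be the least prime with $q^h\geq m$. By the prime number theorem $q^h=(1+o(1))m$. Set
\[
k=\left\lfloor\frac{q^{h-1}}{h-1}\right\rfloor,\qquad l=\left\lfloor\frac{(h-1)\,\alpha m}{h\,q^h}\right\rfloor=(1+o(1))\,\frac{h-1}{h}\,\alpha.
\]
For large $m$ we have $k<m$. Let $A_1$ be any subset of $\Gamma$ with $m-k$ elements, let $A_2=\{e_1',\dots,e_k'\}$, and let $A=A_1\cup A_2$. Then $|A|=m$ and
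\[
|A+B|\leq|\Gamma+B|+k|B|\leq\frac{h}{h-1}\,lq^h\leq\alpha m.
\]
The translates $e_i'+hB$ are pairwise disjoint, so \eqref{hB example} gives
\[
|A+hB|\geq k\,|hB|\geq(1+o(1))\,\frac{m^{1-1/h}}{h-1}\left(\frac{h-1}{h}\right)^h\frac{\alpha^hm}{h!}=(1+o(1))\,C_h\,\alpha^hm^{2-1/h}.
\]

For Example~\ref{Example hA} let $l=\lfloor\alpha\rfloor-2$, let $q\geq l^2$ be any prime, and take $A=\Gamma\cup B$. Then $q^h\leq|A|\leq(1+1/l)q^h$. Since $h\geq3$,
\[
|A+A|\leq q^h+lq^h+l^2q^2\leq(l+2)q^h\leq\alpha|A|.
\]
By \eqref{hB example} we have $|hA|\geq|hB|\geq(1+o(1))\,\alpha^h|A|/h!$, as required.

\section{Further Remarks About Sumsets}
\label{Further}

The error term in Theorem~\ref{Main} is small compared with $C_h$ only when $\alpha$ is doubly exponential in $h$. We end with what our results say about smaller $\alpha$.

For every $\alpha$, Proposition~\ref{Reduction} and \eqref{hB by K} give
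\[
|A+hB|\leq\left(\frac{(h-1)^{h-1}}{h^h\,(h!)^{1/h}}+(h+1)\,m^{-1/(3h)}\right)\alpha^hm^{2-1/h}.
\]
The leading constant is below $e/(2h^2)$, although this is only Petridis's argument without the final approximations. Its order of magnitude cannot be improved uniformly in $\alpha$. Indeed, for $1\leq\alpha\leq2$ and infinitely many $m$, Example 1.2 of \cite{Petridis} provides sets with $|A+B|\leq(1+o(1))\alpha m$ and $|A+hB|\geq(1+o(1))\frac{\alpha-1}{h}m^{2-1/h}$. At $\alpha=h/(h-1)$ this lower bound is $(1+o(1))(h-1)!\,C_h\,\alpha^hm^{2-1/h}$.

In that example $\alpha$ tends to $1$ as $h$ grows. If $\alpha$ is held fixed, then grouping the summands into blocks makes Theorem~\ref{hB} effective again.

\begin{corollary}\label{fixed alpha}
Let $\alpha>1$ and $\delta>0$, and let $h$ be sufficiently large in terms of $\alpha$ and $\delta$. Any finite non-empty sets $A$ and $B$ in a commutative group with $|A|=m$ and $|A+B|\leq\alpha m$ satisfy
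\[
|hB|\leq h^{-(1-\delta)\log\log h}\,\alpha^hm\qquad\text{and}\qquad|A+hB|\leq h^{-(1-\delta)\log\log h}\,\alpha^hm^{2-1/h}.
\]
\end{corollary}

\begin{proof}
Put $j=\lfloor\log h\rfloor$ and $k=\lceil h/j\rceil$, so that $h\leq jk<h+j$. The set $X$ from Theorem~\ref{Plunnecke} satisfies $|X+kB|\leq\alpha^k|X|$. Applying Theorem~\ref{hB} to $X$ and $kB$, with $j$ in place of $h$, gives
\[
|hB|\leq|j(kB)|\leq\left(\frac1{j!}+(j+2)!\,\alpha^{-kc_j}\right)\alpha^{h+j}m.
\]
As $c_j\geq2^{-j-2}$, we have $kc_j\geq h^{1-\log2}/(4\log h)$. For large $h$ the second term in the bracket is therefore smaller than the first, and
\[
|hB|\leq\frac{2\alpha^j}{j!}\,\alpha^hm=h^{-(1+o(1))\log\log h}\,\alpha^hm,
\]
where the $o(1)$ term tends to zero as $h\to\infty$ and depends only on $\alpha$ and $h$. This proves the first bound. The second follows from the same estimate and the inequality $|A+hB|\leq\alpha m\,|hB|^{1-1/h}$ of Lemma~\ref{Counting}.
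\end{proof}

We have not determined the best constant for a given finite $\alpha$, and we do not expect the exponent $c_h$ to be optimal. Its exponential decay comes entirely from Proposition~\ref{Decoupling}. It would be interesting to know whether Theorem~\ref{hB} holds with an error term $O_h(\alpha^{-c})$ for an absolute constant $c>0$.

\end{document}
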